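\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
{\theorembodyfont{\rm}
\newtheorem{rem}[thm]{Remark}}

\newcommand{\ra}{\rightarrow}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bG}{{\mathbb{G}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\cY}{{\mathcal{Y}}}
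\newcommand{\tY}{{\widetilde Y}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\oM}{\overline M}
\newcommand{\oP}{\overline P}

\title{Smooth contractions of moduli spaces of pointed stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A birational contraction of a smooth moduli stack is usually singular.
The weighted pointed stable curves of Hassett \cite{Ha} are a well-known
exception. For each choice of weights $\cA$ they form a Deligne-Mumford
stack $\ocM_{g,\cA}$, smooth and proper over $\bZ$, with projective
coarse moduli scheme, and this stack receives a birational morphism
from $\ocM_{g,n}$. We ask for the largest class of spaces with all of
these properties.

The known extensions of Hassett's theorem keep the objects, pointed
curves, and vary the stability condition. Alexeev and Guy \cite{AG}
observed that the weights matter only through the simplicial complex of
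allowed collisions. Smyth \cite{Sm} classified the stable modular
compactifications of $\cM_{g,n}$. In genus zero, Moon, Summers, von
Albade, and Xie \cite{MSAX} determined which of these are smooth.
Blankers and Bozlee \cite{BB} constructed a space for each simplicial
complex, with some exceptions in genus zero, and proved that there are
no other modular compactifications by nodal curves with smooth
markings. Such lists cannot contain every smooth contraction. The
intermediate spaces in Keel's construction of $\oM_{0,n}$ \cite{Ke} need
not come from weights (\cite{Ha}, Remark 6.1), and most toric varieties
of graph associahedra are missed as well \cite{DJR}, \cite{MSAX}.

Here we enlarge the objects. For certain sets $J$ of marked points we
record the relative position in which the points of $J$ collide, without
recording it for the sets containing $J$. We prove Hassett's theorem for
the resulting moduli problem whenever the chosen sets form a {\em block
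system} (see \S \ref{sect:problem}). In positive genus the spaces of
\cite{Ha} and \cite{BB} correspond to the upward closed block systems.
These form a vanishing proportion of all block systems as $n$ grows, and
the others give spaces outside Smyth's classification (see \S
\ref{sect:examples}).

Our main result is that this is the end of the list. For $g\ge 2$ and
$n\ge 2$, {\em every} Deligne-Mumford stack that is smooth and proper
over $\bZ$, has projective coarse moduli scheme, and receives a
birational morphism from $\ocM_{g,n}$ is one of our moduli spaces
(Theorem \ref{thm:absolute}). No modular interpretation is assumed. In
every genus we also find all the smooth stacks through which one of
Hassett's reduction morphisms $\ocM_{g,n}\ra\ocM_{g,\cA}$ factors
birationally (Theorem \ref{thm:relative}).

The construction adapts existing ideas. Screens are due to Fulton and
MacPherson \cite{FM}, and our local models are wonderful models in the
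sense of De Concini-Procesi \cite{DP} and Li \cite{Li}. The basic example
of a block system, the $2$-connected vertex sets of a graph, occurs in
work of Kuperberg and Thurston \cite{KT} on configuration spaces. The
classification is the principal new point. It combines a local argument
with log discrepancies (see \S \ref{sect:relative}), the results of
Gibney, Keel, and Morrison \cite{GKM} on nef divisors, and a
specialization to characteristic two (see \S \ref{sect:absolute}).

The classification is not complete in low genus. In genus one we assume
that the morphism is representable, and in genus zero we treat only the
contractions lying over some $\ocM_{0,\cA}$.

\section{The moduli problem}\label{sect:problem}

Fix {\em input data} $(g,\cA)$: an integer $g\ge 0$ and rational weights
$0<a_j\le 1$, $j=1,\ldots,n$, with $2g-2+\sum a_j>0$. The stack
$\ocM_{g,\cA}$ parametrizes nodal curves $C$ of genus $g$ with smooth
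points $s_1,\ldots,s_n$, such that coinciding points have total weight
at most one and $K_C+\sum a_js_j$ is ample. It is a connected
Deligne-Mumford stack, smooth and proper over $\bZ$, with projective
coarse moduli scheme (\cite{Ha}, Theorem 2.1).

Call $J\subset\{1,\ldots,n\}$ {\em light} if $|J|\ge 3$ and
$\sum_{j\in J}a_j\le 1$. Let $D_J\subset\ocM_{g,n}$ be the divisor of
curves with a rational tail marked by $J$. Collapsing the rational tails
of weight at most one gives the reduction morphism
$$\rho:\ocM_{g,n}\ra\ocM_{g,\cA}.$$
It is representable and birational, and its exceptional divisors are the
$D_J$ with $J$ light (\cite{Ha}, Theorem 4.1 and Proposition 4.5).
Throughout, {\em birational} means that the morphism is an isomorphism
over a dense open substack, and a prime divisor is {\em exceptional} if
its image has codimension at least two.

For $J$ light, let $\Delta_J\subset\ocM_{g,\cA}$ be the locus where the
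sections indexed by $J$ coincide, and let $\cI_J$ be its ideal sheaf.
Given a family $\beta:B\ra\ocM_{g,\cA}$, a {\em screen} for $J$ is an
invertible quotient $\beta^*\cI_J\ra L_J$. Screens for $J\subset J'$ are
{\em compatible} if
$$\beta^*\cI_J\ra\beta^*\cI_{J'}\ra L_{J'}$$
factors through $L_J$. At a point outside $\Delta_J$ there is a unique
screen. At a point of $\Delta_J$, a screen is a configuration of points
of the affine line indexed by $J$, not all equal, up to translation and
scaling.

A {\em cycle} in a family of sets is a sequence of $k\ge 2$ distinct
members $J_1,\ldots,J_k$, together with distinct indices
$i_1,\ldots,i_k$ such that $i_l,i_{l+1}\in J_l$, where $i_{k+1}=i_1$. A
family $\cG$ of light sets is a {\em block system} if
$$J_1\cup\ldots\cup J_k\in\cG$$
for every cycle in $\cG$ whose union is light.

\begin{thm}\label{thm:existence}
Let $(g,\cA)$ be input data and $\cG$ a block system. Stable curves of
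type $(g,\cA)$ with compatible screens for the members of $\cG$ form a
connected Deligne-Mumford stack $\ocM_{g,\cA,\cG}$, smooth and proper
over $\bZ$, with projective coarse moduli scheme. The morphism $\rho$
factors through a birational morphism
$$\rho_{\cG}:\ocM_{g,n}\ra\ocM_{g,\cA,\cG},$$
whose exceptional divisors are the $D_J$ with $J$ light and
$J\notin\cG$.
\end{thm}
The empty block system gives $\ocM_{g,\cA}$. Theorem
\ref{thm:existence} is proved in \S\S \ref{sect:construct} and
\ref{sect:natural}. It has two converses.

\begin{thm}\label{thm:relative}
Let $\cY$ be a Deligne-Mumford stack, smooth and proper over $\bZ$.
Suppose that $\rho$ is a composition of birational morphisms
$$\ocM_{g,n}\stackrel{f}{\ra}\cY\ra\ocM_{g,\cA}.$$
Then there are a unique block system $\cG$ and an isomorphism
$\cY\simeq\ocM_{g,\cA,\cG}$ identifying $f$ with $\rho_{\cG}$. The same
holds over any algebraically closed field.
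\end{thm}

For $g\ge 1$ we may use the weights $\cE=(1/n,\ldots,1/n)$, for which
every set with at least three elements is light. We abbreviate
$\ocM_{g,\cE,\cG}$ to $\ocM_{g,\cG}$.

\begin{thm}\label{thm:absolute}
Let $g\ge 1$ and $n\ge 2$. Let $\cY$ be a connected Deligne-Mumford
stack, smooth and proper over $\bZ$, with projective coarse moduli
scheme, and let $f:\ocM_{g,n}\ra\cY$ be a birational morphism. If $g=1$,
assume that $f$ is representable. Then there are a unique block system
$\cG$ and an isomorphism $\cY\simeq\ocM_{g,\cG}$ identifying $f$ with
$\rho_{\cG}$.
\end{thm}
By Theorem \ref{thm:blowup}, it follows that $f$ is a composition of
blow-ups along smooth centers, and that $\cY$ is obtained from
$\ocM_{g,\cE}$ by such blow-ups.

\section{Construction of the moduli space}\label{sect:construct}

\subsection{Preliminaries on block systems}
For a family $\cG$ and a set $S$, let $\cG(S)$ denote the set of maximal
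elements among the members of $\cG$ contained in $S$.

\begin{lem}\label{lem:block}
A family $\cG$ of light sets is a block system if and only if $\cG(S)$
contains no cycle for each light set $S$.
\end{lem}
{\em proof:} If $\cG$ is a block system, the union of a cycle in
$\cG(S)$ would belong to $\cG$, contradicting maximality.

Conversely, let $J_1,\ldots,J_k$ be a cycle with light union $S$, and
choose $J_l\subset\hat J_l\in\cG(S)$. The incidence graph between $S$
and $\cG(S)$ is a forest. The closed walk
$i_1,\hat J_1,i_2,\hat J_2,\ldots$ in this forest visits each $i_l$ once,
so it leaves $i_l$ along the edge by which it arrived. Hence all the
$\hat J_l$ are equal, and they equal $S$. $\square$

\subsection{Linear models}
For a finite set $S$, let $V_S$ be the quotient of $\bA^S_{\bZ}$ by
simultaneous translation. For $J\subset S$ we write $x\mapsto x|_J$ for
the projection $V_S\ra V_J$, and $\bP(V_J)$ for the space of lines in
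$V_J$. Let $\cG$ be a family of sets with at least three elements.
Define
$$Y_S=Y_S(\cG)\subset V_S\times\prod_{J\in\cG,\ J\subset S}\bP(V_J)$$
to be the scheme of tuples $(x,(\ell_J))$ satisfying
$$x|_J\in\ell_J,\qquad \ell_{J'}|_J\subset\ell_J\ \text{ for }
J\subset J'.$$

Where $x|_J\ne 0$, the line $\ell_J$ is spanned by $x|_J$, and the
conditions involving it follow from the others. So if
$S_1,\ldots,S_m$ are the classes of indices at which a given point of
$V_S$ has equal coordinates, then near this point $Y_S$ is the pull-back
of $\prod Y_{S_a}$ under the smooth morphism $V_S\ra\prod V_{S_a}$.

\begin{prop}\label{prop:linear}
Assume that $\cG(T)$ contains no cycle for each $T\subset S$.
\begin{enumerate}
\item If $S\in\cG$, then $Y_S$ is the total space of the line bundle
$\ell_S$ over the scheme $P_S$ of compatible systems of lines
$(\ell_J)$.
\item If $S\notin\cG$, then
$Y_S\simeq\bA^c\times\prod_{J\in\cG(S)}Y_J$ for some $c\ge 0$.
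\item $Y_S$ is smooth over $\bZ$, and the locus where all $x|_J$ are
nonzero is dense in each fiber.
\end{enumerate}
\end{prop}
{\em proof:} The first assertion is the definition. For the second,
choose a spanning tree on each $J\in\cG(S)$. Since there are no cycles,
these trees have no common edges and their union is a forest. Extend it
to a spanning tree of $S$. The differences $x_i-x_j$ along its edges are
coordinates on $V_S$, so
$$V_S\simeq\bA^c\times\prod_{J\in\cG(S)}V_J.$$
Two members of $\cG(S)$ share at most one index, so each member of $\cG$
contained in $S$ lies in exactly one of them. This proves the second
assertion.

We prove the third by induction on $|S|$. If $S\notin\cG$, it follows
from the second. If $S\in\cG$, consider the open subscheme
$\{x\ne 0\}\subset Y_S$. It is locally a smooth pull-back of a product
$\prod Y_{S_a}$ with all $S_a\ne S$, so it has the stated properties. It
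is also a $\bG_m$-torsor over $P_S$. The properties therefore pass to
$P_S$, and then to $Y_S$. $\square$

\

We record the fiber of $Y_S$ over $0\in V_S$, assuming $|S|\ge 3$. If
$S\in\cG$, it is the irreducible smooth divisor $P_S$, which defines the
same valuation as the blow-up of $0\in V_S$. If $S\notin\cG$, it is
$\prod_{J\in\cG(S)}P_J$, and its codimension $c+|\cG(S)|$ is at least
two.

\subsection{The moduli stack}\label{subsect:stack}
For any family $\cG$ of light sets, compatible screens are represented
by a closed substack
$$\ocM_{g,\cA,\cG}\subset\prod_{J\in\cG}\mathrm{Proj}\,
\mathrm{Sym}\,\cI_J,$$
where the product is taken over $\ocM_{g,\cA}$. It is projective over
$\ocM_{g,\cA}$, and hence a proper Deligne-Mumford stack. A power of
$\bigotimes L_J$ descends to its coarse moduli space and is ample
relative to $\oM_{g,\cA}$. So the coarse moduli space is projective over
$\bZ$.

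Consider a geometric point of $\ocM_{g,\cA}$, and let $S_1,\ldots,S_m$
be its classes of coinciding sections. On an \'etale neighborhood $U$,
choose a relative coordinate on the curve near each class. Evaluating
these coordinates on the sections gives
$$x:U\ra\prod V_{S_a}.$$
The stack $\ocM_{g,\cA}$ is open in the $n$-fold fiber product of the
smooth locus of the universal nodal curve. The locus $x=0$ is a diagonal
in this product, so it is smooth of the expected codimension. Thus $x$
is smooth after shrinking $U$.

For $J\subset S_a$, the ideal $\cI_J$ is generated by the regular
sequence $x|_J$. By the Koszul presentation, a screen for $J$ is a line
subbundle $\ell_J=L_J^{-1}$ of $V_J$ containing $x|_J$, and
compatibility means $\ell_{J'}|_J\subset\ell_J$. For the remaining $J$
the ideal is trivial and imposes no condition. Therefore
\begin{equation}\label{eqn:local}
U\times_{\ocM_{g,\cA}}\ocM_{g,\cA,\cG}\simeq
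U\times_{\prod V_{S_a}}\prod Y_{S_a}(\cG).
\end{equation}
If $\cG$ is a block system, Lemma \ref{lem:block} and Proposition
\ref{prop:linear} show that $\ocM_{g,\cA,\cG}$ is smooth over $\bZ$,
connected, and birational to $\ocM_{g,\cA}$. The fiber over the generic
point of $\Delta_J$ is a divisor exactly when $J\in\cG$.

\section{Natural transformations}\label{sect:natural}

\subsection{Comparing contractions}
In this subsection, stacks are separated Deligne-Mumford stacks of
finite type over $\bZ$ or over a field. An \'etale birational morphism
of integral stacks is representable, because its relative inertia is
finite, \'etale, and generically trivial. If it is also proper, it is an
isomorphism.

By a {\em contraction} we mean a proper morphism of connected smooth
stacks which is an isomorphism outside a closed subset of codimension at
least two in the target. By Zariski's main theorem, a proper birational
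morphism of connected smooth stacks is a contraction provided it is
representable at the generic point of each divisor that is not
exceptional.

\begin{lem}\label{lem:compare}
Let $f_1:\cM\ra\cY_1$ be a contraction and $f_2:\cM\ra\cY_2$ a morphism.
\begin{enumerate}
\item If $f_2$ contracts every curve contracted by $f_1$, then $f_2$
factors through $f_1$.
\item If, in addition, $f_2$ is a contraction with the same exceptional
divisors as $f_1$, then $\cY_1\simeq\cY_2$.
\item Suppose $f_1$ and $f_2$ are morphisms over a base $U$, and that
$\cY_2$ has a line bundle $A$ of positive degree on all proper curves in
fibers over $U$. Then the hypothesis of (1) holds if $f_2f_1^{-1}$ is
regular at the generic point of $f_1(D)$, for each exceptional divisor
$D$ of $f_1$. If these divisors are flat over $\bZ$, it suffices to check
this over $\bC$.
\end{enumerate}
\end{lem}
{\em proof:} Let $\cW$ be the normalization of the graph of
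$\phi=f_2f_1^{-1}$. The fibers of $f_1$ are connected, so in (1) the
projection $\cW\ra\cY_1$ is proper and quasi-finite. It is an
isomorphism in codimension one. By purity of the branch locus it is
\'etale, hence an isomorphism.

In (2), the Jacobian determinant of $\phi$ vanishes along no divisor.
Thus $\phi$ is \'etale, proper, and birational.

For (3), extend $\phi^*A$ to a line bundle $A_1$ on $\cY_1$. The bundles
$f_1^*A_1$ and $f_2^*A$ are identified away from the exceptional
divisors, and differ by a divisor $\sum c_DD$. The hypothesis gives
$c_D=0$ for each $D$. $\square$

\subsection{Reduction morphisms}
\begin{prop}\label{prop:reduction}
For $J$ light we have
\begin{equation}\label{eqn:ideal}
\cI_J\cdot\cO_{\ocM_{g,n}}=
\cO\Bigl(-\sum_{I\supset J,\ I\text{ light}}D_I\Bigr).
\end{equation}
If $\cG$ consists of all light sets, then
$\ocM_{g,\cA,\cG}\simeq\ocM_{g,n}$.
\end{prop}
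{\em proof:} We use the coordinates of \S \ref{subsect:stack}. On
$\ocM_{g,n}$, the function $x_i-x_j$ vanishes along the divisors $D_I$
such that $I$ contains $i,j$ and has weight at most one. The order is
one: if $xz=t$ smooths the node of the general curve in $D_I$, then
$x_i=t/z(s_i)$, and the $z(s_i)$ are distinct.

Consider a stable curve mapping to $\Delta_J$, and its smallest
collapsed tail containing $J$. Choose $i,j\in J$ not lying on a common
smaller tail. Near this curve, $x_i-x_j$ divides the other generators of
$\cI_J$. This gives (\ref{eqn:ideal}).

These invertible ideals are compatible screens, and define $\rho_{\cG}$
for every block system. By \S \ref{subsect:stack}, the divisor $D_J$ is
exceptional for $\rho_{\cG}$ exactly when $J\notin\cG$. If $\cG$
contains all light sets there are no exceptional divisors, and Lemma
\ref{lem:compare} shows that $\rho_{\cG}$ is an isomorphism. $\square$

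\

This completes the proof of Theorem \ref{thm:existence}.

\begin{thm}\label{thm:blowup}
Let $\cG\subset\cG'$ be block systems. The morphism
$$\ocM_{g,\cA,\cG'}\ra\ocM_{g,\cA,\cG}$$
which forgets screens is a composition of blow-ups along centers smooth
over $\bZ$, one for each member of $\cG'\setminus\cG$.
\end{thm}
{\em proof:} If $I$ is maximal in $\cG'\setminus\cG$, then
$\cG\cup\{I\}$ is a block system. So assume $\cG'=\cG\cup\{I\}$. By
(\ref{eqn:local}), it suffices to show that $Y_S(\cG')\ra Y_S(\cG)$ is a
smooth blow-up for each light $S\supset I$. We use induction on $|S|$.

By Proposition \ref{prop:linear}, $Y_I(\cG)$ is a vector bundle over
$\prod_{J\in\cG(I)}P_J$. Its zero section is the subscheme $x=0$, and
$Y_I(\cG')$ is the blow-up of this subscheme. If $S\notin\cG'$, both
$Y_S(\cG)$ and $Y_S(\cG')$ decompose as products indexed by $\cG'(S)$,
and only one factor changes. If $S\in\cG$, the morphism is pulled back
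from $P_S(\cG')\ra P_S(\cG)$. We may then check the assertion where
$x\ne 0$, and there it holds by induction. $\square$

\section{Factorizations of reduction morphisms}\label{sect:relative}

We work over an algebraically closed field, and use two standard facts.

The first is rigidity. Given an irreducible family of connected proper
curves mapping to a separated algebraic space, if one member is
contracted then so are all the others. In particular, a morphism from a
projective space which contracts a curve is constant.

The second concerns the log discrepancy $a_Y(v)$ of a divisorial
valuation $v$ over a smooth algebraic space $Y$. It is at least the
codimension of the center of $v$. Equality holds for the valuation
$\ord_Z$ obtained by blowing up the generic point of a subvariety $Z$.

Let $\cB\subset\ocM_{g,\cA}$ be the open substack where the curve is
smooth, and put $\cM^{\circ}=\rho^{-1}(\cB)$. Each $\Delta_J$ is
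irreducible and meets $\cB$.

\begin{prop}\label{prop:local}
Suppose $\rho|\cM^{\circ}$ is a composition of proper birational
morphisms
$$\cM^{\circ}\stackrel{f}{\ra}\cY\ra\cB,$$
where $\cY$ is a smooth Deligne-Mumford stack. Let $\cG$ be the family
of light sets $J$ for which $D_J$ is not $f$-exceptional. Then $\cG$ is
a block system, and $\cY$ is isomorphic to the preimage of $\cB$ in
$\ocM_{g,\cA,\cG}$.
\end{prop}
{\em proof:} First, $\cY\ra\cB$ is representable. Indeed, if a finite
cyclic group fixes a smooth point, then it has a fixed point above it in
every equivariant proper birational modification (Koll\'ar and Szab\'o
\cite{RY}, Proposition A.2). Since $f$ is representable, it follows that
every automorphism of a point of $\cY$ comes from an automorphism of a
point of $\cM^{\circ}$. The claim follows because $\rho$ is
representable.

We prove the following for each light set $S$, by induction on $|S|$:
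\begin{enumerate}
\item[(i)] $\cG(S)$ contains no cycle;
\item[(ii)] $\cY$ and $\ocM_{g,\cA,\cG}$ agree over a neighborhood of
the generic point of $\Delta_S$.
\end{enumerate}
The proposition then follows from Lemmas \ref{lem:block} and
\ref{lem:compare}.

Choose an \'etale neighborhood $U$ of a general point of $\Delta_S$, on
which only sections indexed by $S$ meet. We may assume that there is a
smooth morphism $x:U\ra V_S$ as in \S \ref{subsect:stack}, and that
$\Delta=x^{-1}(0)$ is irreducible. Let $M$ and $Y$ be the pull-backs of
$\cM^{\circ}$ and $\cY$ to $U$. Let $\cH$ consist of the members of
$\cG$ properly contained in $S$, and put
$$\tY=U\times_{V_S}Y_S(\cH\cup\{S\}),\qquad P=P_S(\cH\cup\{S\}).$$
These are smooth, by (i) for the proper subsets of $S$. By (ii) for the
proper subsets and Lemma \ref{lem:compare}, $Y\simeq\tY$ over
$U\setminus\Delta$.

If $S\in\cG$, no $f$-exceptional divisor lies over $\Delta$, and the same
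lemma gives $Y\simeq\tY$ over all of $U$. Assertion (i) is trivial in
this case. From now on we assume $S\notin\cG$.

\

\noindent{\em Step 1: There is a morphism $h:\tY\ra Y$.}

Let $E=\Delta\times P\subset\tY$. Let $\oP\simeq\oM_{0,|S|+1}$ be the
fiber of $M$ over a point of $\Delta$. By Propositions
\ref{prop:linear}(1) and \ref{prop:reduction},
$$M=\tY\times_P\oP.$$
The fibers $\tY_p$ of $\tY\ra P$ are smooth, and $E$ is nowhere dense in
each of them. Let $q,q'\in\oP$ lie over $p$. The morphisms
$z\mapsto f(z,q)$ and $z\mapsto f(z,q')$ from $\tY_p$ to $Y$ agree
outside $E$, so they agree everywhere. Thus $f$ is constant on the
fibers of $M\ra\tY$, which gives $h$. Its exceptional locus is the
irreducible divisor $E$.

\

\noindent{\em Step 2: The general fiber of $E\ra h(E)$ is a projective
space.}

Since $Y$ is smooth, every line bundle on $\tY$ has the form
$h^*N\otimes\cO(cE)$. Applying this to a bundle ample over $U$, we find
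that $L_S=\cO(-E)$ has nonzero degree on every curve contracted by $h$.
It is nef on the fibers over $U$, so it is $h$-ample. We also find that
all the contracted curves are numerically proportional.

Let $Z=h(E)$, let $r\ge 2$ be its codimension in $Y$, and put
$v=\ord_Z$. The center of $v$ on $\tY$ lies in $E$, and $a_Y(E)\ge r$.
Hence
$$r=a_Y(v)=a_{\tY}(v)+v(E)(a_Y(E)-1)\ge 1+(r-1).$$
Equality forces $a_{\tY}(v)=1$, so $v=\ord_E$ and
\begin{equation}\label{eqn:discrepancy}
K_{\tY}=h^*K_Y+(r-1)E.
\end{equation}
As $\tY=\mathrm{Proj}_Y\bigoplus_m h_*\cO(-mE)$, the morphism $h$ is the
blow-up of $Z$ near its generic point. (Compare the argument of Ein and
Shepherd-Barron \cite{ES}.) So the general fiber of $E\ra Z$ is
$\bP^{r-1}$. Let $\Gamma$ be a general line in a general fiber. Then
$L_S\cdot\Gamma=1$.

\

\noindent{\em Step 3: The screens $\ell_J$, $J\in\cH$, are constant on
the fibers of $h$.}

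For $J\in\cH$, let $E_J\subset\tY$ be the image of $D_J$. Then
$E_J\cdot\Gamma\ge 0$, and (\ref{eqn:ideal}) gives
\begin{equation}\label{eqn:degree}
0\le L_J\cdot\Gamma=1-\sum_{I\in\cH,\ I\supset J}E_I\cdot\Gamma.
\end{equation}
We claim that $E_J\cdot\Gamma=1$ for every $J\in\cG(S)$.

Suppose not. Then $E_J\cdot\Gamma=0$ and $L_J\cdot\Gamma=1$. Specialize
$\Gamma$ to pass through a general point of $E\cap E_J$. The limit is
contracted by $h$ and has degree one against the $h$-ample bundle $L_S$.
It is therefore an irreducible rational curve. It meets $E_J$ and has
intersection number zero with it, so it lies in $E_J$. The birational
morphism $\oP\ra P$ is an isomorphism over the general point of the
divisor $E_J\cap P$. Hence our curve lifts to a morphism
$$(\alpha,\beta):\bP^1\ra
\oM_{0,|S|-|J|+2}\times\oM_{0,|J|+1}\subset\oP$$
whose image is contracted by $f$. On this product, $\ell_S$ depends only
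on the first factor and $\ell_J$ only on the second.

By rigidity, $f$ contracts $(\alpha\circ\gamma,\beta)$ for all
$\gamma\in\PGL_2$. Letting $\gamma$ degenerate, we see that it contracts
a curve $\{\text{point}\}\times\beta(\bP^1)$. Here $L_J$ has positive
degree and $L_S$ has degree zero. The image in $\tY$ is thus an
$h$-contracted curve on which $L_S$ has degree zero. This contradicts
Step 2 and proves the claim.

It now follows from (\ref{eqn:degree}) that $L_J\cdot\Gamma=0$ for all
$J\in\cH$, and that $E_J\cdot\Gamma=0$ for $J\in\cH\setminus\cG(S)$. The
contracted curves are proportional, so each $\ell_J$ is constant on
every fiber of $h$. Moreover,
$$K_{\tY/U}=(|S|-2)E+\sum_{J\in\cH}(|J|-2)E_J.$$
Intersecting with $\Gamma$ and using (\ref{eqn:discrepancy}), we obtain
\begin{equation}\label{eqn:codim}
r=|S|-1-\sum_{J\in\cG(S)}(|J|-2).
\end{equation}

\

\noindent{\em Step 4: $\cG(S)$ contains no cycle.}

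Let $y\in V_S$ be nonzero, with $y|_J\ne 0$ for all $J\in\cH$. It
determines a point $[y]\in P$. The points of $P$ having the same screens
$\ell_J$, $J\in\cH$, as $[y]$ form the projective space
$\bP(\Lambda_y)$, where
$$\Lambda_y=\{y'\in V_S:\ y'|_J\in\langle y|_J\rangle
\text{ for all }J\in\cG(S)\}.$$
For $u\in\Delta$, the fiber of $h$ through $(u,[y])$ has positive
dimension. By Step 3 it lies in $\{u\}\times\bP(\Lambda_y)$. By
rigidity it is the whole of this projective space.

Suppose that $\cG(S)$ contains a cycle. Take a shortest one,
$J_1,\ldots,J_k$, with indices $I=\{i_1,\ldots,i_k\}$. No member of
$\cG(S)$ contains three elements of $I$, since together with an arc of
the cycle it would form a shorter cycle. Let
$$W=\{y\in V_S:\ y|_I=0\},\qquad \dim W=|S|-k.$$
No member of $\cH$ is contained in $I$, so a general $y\in W$ has
$y|_J\ne 0$ for all $J\in\cH$. The requirement
$y'|_J\in\langle y|_J\rangle$ imposes at most $|J|-2$ linear conditions
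on $y'\in W$. For $J=J_1,\ldots,J_k$ it imposes at most $|J|-3$, because
the image of $W$ in $V_J$ is a hyperplane. By (\ref{eqn:codim}),
$$\dim(\Lambda_y\cap W)\ge
(|S|-k)-\sum_{J\in\cG(S)}(|J|-2)+k=r+1.$$

Let $T\subset E$ be the closure of the points $(u,[y])$ with
$u\in\Delta$ and $y\in W$ general. It has codimension $k$ in $\tY$, and
the fibers of $h|T$ have dimension at least $r$. So $h(T)$ has
codimension at least $k+r$ in $Y$. On the other hand,
(\ref{eqn:discrepancy}) gives
$$a_Y(\ord_T)=k+(r-1).$$
This contradicts the smoothness of $Y$, and (i) is proved.

\

By (i) and Proposition \ref{prop:linear}, $U\times_{V_S}Y_S(\cG)$ is
smooth. The morphism to it from $M$ has the same exceptional divisors as
$f$. By Step 3, it contracts every curve contracted by $f$. Lemma
\ref{lem:compare}(2) gives (ii). $\square$

\

\noindent{\em proof of Theorem \ref{thm:relative}:} The morphism $f$ is
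representable because $\rho$ is, so it is a contraction. Its exceptional
divisors are among the $D_J$ with $J$ light. Apply Proposition
\ref{prop:local} over the ground field, or over $\bC$ if the base is
$\bZ$. We obtain a block system $\cG$ such that $f$ and $\rho_{\cG}$
have the same exceptional divisors and agree over $\cB$. Lemma
\ref{lem:compare} identifies them everywhere. Finally, $\cG$ is
determined by the exceptional divisors. $\square$

\section{Contractions in positive genus}\label{sect:absolute}

In this section $f:\ocM_{g,n}\ra\cY$ is as in Theorem
\ref{thm:absolute}. Let $D_{\irr}$ be the divisor of curves with a
nonseparating node, and $D_{\el}$ the divisor of curves with an unmarked
elliptic tail. Let $F\subset D_{\el}$ be a curve over $\bC$ obtained by
varying the tail in $\ocM_{1,1}$, and let $\iota$ be the involution of
the tail.

\subsection{Nef divisors}
Let $N$ be the pull-back to $\oM_{g,n}$ of an ample divisor on the
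coarse moduli scheme of $\cY$. It is nef and big, and has degree zero
precisely on the curves contracted by $f$. We use the following results
of \cite{GKM} over $\bC$. There $\lambda$ is the Hodge class.
\begin{enumerate}
\item[(N1)] (Theorem 0.3) A divisor on $\oM_{g,n}$ is nef if it is
nonnegative on all one-dimensional strata, and nef on the locus of
curves obtained by attaching $g$ nodal elliptic tails to a curve of
genus zero.
\item[(N2)] (Theorem 2.1) Let $g\ge 2$, and write a nef divisor as
$$a\lambda+\sum c_i\psi_i-b_{\irr}D_{\irr}-b_{\el}D_{\el}
-\sum b_{ij}D_{\{i,j\}}-\ldots,$$
omitting the other boundary terms. Then $c_i\ge 0$,
$c_i+c_j\ge b_{ij}\ge 0$, and $2b_{\irr}\ge b_{\el}$. If $g\ge 3$ then
$b_{\irr}\ge 0$.
\item[(N3)] (Theorem 0.9) For $g\ge 2$, $n\ge 1$, a nef divisor on
$\oM_{g,n}$ is either pulled back by forgetting a point, or it is big,
and big on every subvariety meeting $M_{g,n}$. For $g=1$, $n\ge 2$, a
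nef divisor which is not big is a sum of pull-backs from $\oM_{1,S}$ and
$\oM_{1,S'}$, for a partition of the markings into two nonempty sets.
\end{enumerate}

\begin{lem}\label{lem:irr}
$D_{\irr}$ is not $f$-exceptional.
\end{lem}
{\em proof:} For $g=1$, a multiple of $D_{\irr}$ moves in the pencil
given by the $j$-invariant, so it cannot be exceptional.

Let $g\ge 2$, and suppose that $D_{\irr}$ is exceptional. Then the
pull-back of $N$ to $\oM_{g-1,n+2}$, under the map gluing two additional
markings $q,q'$, is not big. By (N3) there is a partition $S\cup S'$ of
the $n+2$ markings for which $N$ has degree zero on the following curve
$\Gamma$. Fix a general pointed curve of genus $g-1$. If $g\ge 3$, the
set $S$ is a single point, which moves along the curve. If $g=2$, the
points of $S$ are translated simultaneously.

On $\Gamma$, the class $\psi_s$ has degree $2g-4+|S'|$ for $s\in S$, and
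degree $|S|$ for $s\in S'$. The divisors $D_{\{s,s'\}}$ with $s\in S$,
$s'\in S'$ have degree one. The other boundary divisors and $\lambda$
have degree zero. Writing $N$ as in (N2), we get
$$0=N\cdot\Gamma=(2g-4)e+\sum_{s\in S,\ s'\in S'}d(s,s').$$
Here $e=c_i$ if $S=\{i\}$ and $e=b_{\irr}$ otherwise, and
$$d(i,j)=c_i+c_j-b_{ij},\quad d(i,q)=d(i,q')=c_i,\quad
d(q,q')=2b_{\irr}-b_{\el}.$$
Every term is nonnegative by (N2), so every term vanishes.

If the partition separates $q$ and $q'$, then all $c_i$ are zero, and
hence so are all $d(i,j)$. Otherwise, $c_i=0$ for each $i$ in the part
not containing $q$. For such $i$ we have $d(i,j)=0$ when $j$ is in the
other part, and $d(i,j)\le c_i+c_j=0$ when $j$ is in the same part. In
both cases there is an index $i$ with
$$(2g-2)c_i+\sum_{j\ne i}d(i,j)=0.$$
This is the degree of $N$ on a fiber of the morphism forgetting $i$,
which contradicts the bigness of $N$. $\square$

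\subsection{Elliptic tails in characteristic two}
\begin{lem}\label{lem:tails}
The morphism $f$ is a contraction, and $N\cdot F>0$.
\end{lem}
{\em proof:} Since $\cY$ is separated and Deligne-Mumford, the identity
section of its inertia stack is open and closed. Thus, given an
automorphism of a family of stable curves over a connected base, its
image under $f$ is trivial either at all points or at none. This applies
to $\iota$ over $\ocM_{1,1}\times\ocM_{g-1,n+1}$.

We claim that $f(\iota)\ne 1$. For $g=1$ this holds by assumption, so
let $g\ge 2$. Choose a discrete valuation ring $R$ of mixed
characteristic $(0,2)$, an elliptic curve $(E,0)$ over $R$, and a smooth
$(n+2)$-pointed curve $C$ of genus $g-2$ over $R$. The group scheme
$E[2]$ is not \'etale. So after extending $R$ there is a section $p$ of
$E$, of order two on the generic fiber, which reduces to $0$. The union
$T$ of the sections $0$ and $p$ is connected.

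For $t\in T$, stabilize $(E,0,t)$ and glue its two markings to the last
two markings of $C$. This gives a family of stable $n$-pointed curves of
genus $g$ over $T$. Multiplication by $-1$ on $E$ fixes $0$ and $t$. It
therefore induces an automorphism $\sigma$ of the family, acting
trivially on $C$. For $t=0$ the curve has an elliptic tail and
$\sigma=\iota$.

For $t=p$, in characteristic zero, $E$ and $C$ meet at two
nonseparating nodes. The only boundary divisor through this moduli point
is $D_{\irr}$. By (N3) and Lemma \ref{lem:irr}, no divisor through this
point is exceptional. As $n\ge 2$, the only prime divisor of
$\ocM_{g,n}$ with nontrivial generic stabilizer is $D_{\el}$. Hence $f$
is an isomorphism at the generic point of each divisor through our
point, and is \'etale near it. So it is representable there, and
$f(\sigma)\ne 1$. Since $T$ is connected, the claim follows.

Thus $f$ is representable at the generic point of every divisor, and is
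a contraction. The complex orbifold $\ocM_{1,1}$ is the quotient of
$\bC^2\setminus\{0\}$ by $\bC^*$, so it is simply connected. Every
morphism from it to the classifying stack of a finite group therefore
kills all automorphisms. Since $f(\iota)\ne 1$, the curve $F$ is not
contracted. $\square$

\subsection{The exceptional locus}
Define $\cB$ and $\cM^{\circ}$ as in \S \ref{sect:relative}, using the
weights $\cE$. Then $\cM^{\circ}$ parametrizes smooth curves of genus
$g$ with rational tails attached.

\begin{lem}\label{lem:exceptional}
Every $f$-exceptional divisor is of the form $D_J$, $|J|\ge 3$. Over
$\bC$, the substack $\cM^{\circ}$ is a union of fibers of $f$, and
$\rho$ is constant on each of these fibers.
\end{lem}
{\em proof:} The fibers of $\ocM_{g,n}$ over $\bZ$ are irreducible and
map onto those of $\cY$, so they are not exceptional. We may therefore
work over $\bC$.

The class $\lambda$ is trivial on the locus in (N1), and on every
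one-dimensional stratum except those numerically equivalent to $F$. By
Lemma \ref{lem:tails} and (N1), $N-\epsilon\lambda$ is nef for small
$\epsilon>0$. Since $\lambda$ is nef, it has degree zero on all curves
contracted by $f$. So the Torelli morphism to the Satake
compactification is constant on the fibers of $f$. The locus $\cM^{ct}$
of curves of compact type is the preimage of the locus of abelian
varieties, and $\cM^{\circ}$ is the preimage of the indecomposable ones.
Hence both are unions of fibers of $f$.

On $\cM^{ct}$, twist the line bundles
$$\omega(-(2g-2)s_1),\quad\cO(s_2-s_1),\ \ldots,\ \cO(s_n-s_1)$$
by boundary divisors so that they have degree zero on each component of
each fiber. They define a morphism $\alpha$ from $\cM^{ct}$ to the stack
of principally polarized abelian varieties with $n$ points. The universal
cover of this stack is the product of the Siegel upper half space with
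$\bC^{gn}$.

Let $Y'$ be a small ball in an orbifold chart of $f(\cM^{ct})$, and put
$M'=\cM^{ct}\times_{\cY}Y'$. As $f$ is a contraction, the complement in
$Y'$ of an analytic set of codimension at least two is a dense Zariski
open subset of the smooth orbifold $M'$. Hence $M'$ is simply connected,
and $\alpha|M'$ lifts to the universal cover. The lift is constant on
compact connected analytic subsets. Thus $\alpha$ is constant on the
fibers of $f$.

On $\cM^{\circ}$, the morphism $\alpha$ is the composition of $\rho$
with a quasi-finite morphism. This proves the second assertion. It also
shows that the exceptional divisors meeting $\cM^{\circ}$ are among the
$D_J$, $|J|\ge 3$.

By Lemma \ref{lem:irr}, it remains to consider a divisor whose general
point is a union $C_1\cup C_2$ of curves of genera $g_1,g_2\ge 1$, glued
at $q_1$ and $q_2$. Assume $s_1\in C_1$. The Jacobian determines $C_1$
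and $C_2$, and the first of our line bundles restricts to
$$\omega_{C_1}(2g_2q_1-(2g-2)s_1)\quad\text{and}\quad
\omega_{C_2}(-(2g_2-2)q_2).$$
Generically, these determine the isomorphism classes of $(C_1,q_1,s_1)$
and $(C_2,q_2)$ up to finitely many choices. The other line bundles then
determine the remaining markings. So $\alpha$ is generically finite on
this divisor, which is therefore not exceptional. $\square$

\

\noindent{\em proof of Theorem \ref{thm:absolute}:} By Lemmas
\ref{lem:exceptional} and \ref{lem:compare}(1), over $\bC$ the morphism
$\rho|\cM^{\circ}$ factors through proper birational morphisms
$$\cM^{\circ}\ra f(\cM^{\circ})\ra\cB.$$
By Proposition \ref{prop:local}, the sets $J$ for which $|J|\ge 3$ and
$D_J$ is not exceptional form a block system $\cG$, and $f$ agrees with
$\rho_{\cG}$ on $\cM^{\circ}$ over $\bC$. By Lemma
\ref{lem:exceptional}, the contractions $f$ and $\rho_{\cG}$ have the
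same exceptional divisors. All of them are flat over $\bZ$ and meet
$\cM^{\circ}$. Lemma \ref{lem:compare}, with $U=\mathrm{Spec}\,\bZ$,
gives $\cY\simeq\ocM_{g,\cG}$. $\square$

\begin{rem}
The integral structure was used only to prove $f(\iota)\ne 1$. So
Theorem \ref{thm:absolute} also holds over $\bC$ for representable $f$.
Over $\bC$ some such hypothesis is needed, since elliptic tails can be
contracted to cusps (cf. \cite{HH}).
\end{rem}

\section{Examples}\label{sect:examples}

\subsection{Weights and simplicial complexes}
Let $g\ge 1$, and let $\cK$ be a simplicial complex with vertex set
$\{1,\ldots,n\}$. In the smooth stack constructed by Blankers and Bozlee
\cite{BB}, the markings in $J$ may coincide when $J\in\cK$. Collapsing
rational tails places this stack between $\ocM_{g,n}$ and
$\ocM_{g,\cE}$. By Theorem \ref{thm:relative} it is $\ocM_{g,\cG}$ with
$$\cG=\{J:\ |J|\ge 3,\ J\notin\cK\}.$$
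In particular, its coarse moduli space is projective over $\bZ$. These
$\cG$ are exactly the upward closed block systems. Hassett's spaces are
those for which $\cK$ is defined by an inequality
$\sum_{j\in J}a_j\le 1$.

If $\cG$ is not upward closed, then $\ocM_{g,\cG}$, as a
compactification of $\cM_{g,n}$, is none of Smyth's stable modular
compactifications \cite{Sm}. Indeed, take $J\subset I$ with $J\in\cG$
and $I\notin\cG$. In Smyth's spaces, $D_I$ can be contracted in the
direction of its rational factor only if the tail marked by $I$ is
collapsed. The tail marked by $J$ is then collapsed as well, so $D_J$ is
contracted.

For $n=4$ there are $21$ block systems, of which $17$ are upward closed.
The other four consist of a single triple. For large $n$, almost all
block systems are of the new kind. To see this, let $\cG$ be upward
closed, and let $T$ be a triple with a proper superset outside $\cG$.
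Then $\cG\cup\{T\}$ is a block system which is not upward closed, and it
determines $\cG$ and $T$. For $n\ge 6$ there are at least
$2^{\binom{n}{\lfloor n/2\rfloor}}$ upward closed systems. For fixed
$m\ge 3$, at most $2^{n^m}$ of them contain every set with more than $m$
elements. Each of the others admits at least $\binom{m+1}{3}$ choices of
$T$. Since $m$ is arbitrary, the proportion of upward closed systems
tends to zero.

\subsection{Keel's intermediate space}
Take $g=0$ and $\cA=(a,a,a,\epsilon,\epsilon,\epsilon)$, with
$2/3<a<1$ and $\epsilon$ small. Then $\oM_{0,\cA}\simeq(\bP^1)^3$, with
coordinates $x_4,x_5,x_6$. The family
$$\cG=\{\{1,4,5\},\{2,4,5\},\{3,4,5\}\}$$
is a block system, because none of its cycles has light union. The
moduli space is the blow-up of $(\bP^1)^3$ along the three lines
$x_4=x_5\in\{0,1,\infty\}$, that is,
$$\oM_{0,\cA,\cG}\simeq\oM_{0,5}\times\oM_{0,4}.$$
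This is the space from Keel's construction \cite{Ke} which Hassett
singles out as not arising from any weight data (\cite{Ha}, Remark 6.1).

\subsection{Nestohedra}
Take $g=0$ and $\cA=(1/(n-2),\ldots,1/(n-2),1)$. Then
$\oM_{0,\cA}\simeq\bP^{n-3}$, with homogeneous coordinates
$x_i-x_{n-1}$, $i\le n-2$. Let $\cH$ be a connected building set on
$\{1,\ldots,n-2\}$ in the sense of \cite{Po}: it contains the singletons
and the whole set, and it contains the union of any two members that
meet. Put
$$\cG=\{H\cup\{n-1\}:\ H\in\cH,\ 1<|H|<n-2\}.$$
For each light $S$, distinct members of $\cG(S)$ meet only in $n-1$. So
$\cG$ is a block system by Lemma \ref{lem:block}. The space
$\oM_{0,\cA,\cG}$ is the closure of the graph of the coordinate
projections indexed by $\cH$, which is the toric variety of the
nestohedron of $\cH$. This includes the graph associahedron of every
connected graph. Extremal assignments produce only those of complete
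multipartite graphs \cite{MSAX}.

\begin{thebibliography}{MSAX}

\bibitem[AG]{AG} V. Alexeev and G. M. Guy, Moduli of weighted stable
maps and their gravitational descendants, {\em J. Inst. Math. Jussieu}
{\bf 7} (2008).

\bibitem[BB]{BB} V. Blankers and S. Bozlee, On compactifications of
$\cM_{g,n}$ with colliding markings, arXiv:2208.09745.

\bibitem[DJR]{DJR} R. Ferreira da Rosa, D. Jensen, and D. Ranganathan,
Toric graph associahedra and compactifications of $M_{0,n}$,
{\em J. Algebraic Combin.} {\bf 43} (2016).

\bibitem[DP]{DP} C. De Concini and C. Procesi, Wonderful models of
subspace arrangements, {\em Selecta Math.} {\bf 1} (1995).

\bibitem[ES]{ES} L. Ein and N. Shepherd-Barron, Some special Cremona
transformations, {\em Amer. J. Math.} {\bf 111} (1989).

\bibitem[FM]{FM} W. Fulton and R. MacPherson, A compactification of
configuration spaces, {\em Ann. of Math.} {\bf 139} (1994).

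\bibitem[GKM]{GKM} A. Gibney, S. Keel, and I. Morrison, Towards the
ample cone of $\oM_{g,n}$, {\em J. Amer. Math. Soc.} {\bf 15} (2002).

\bibitem[Ha]{Ha} B. Hassett, Moduli spaces of weighted pointed stable
curves, {\em Adv. Math.} {\bf 173} (2003).

\bibitem[HH]{HH} B. Hassett and D. Hyeon, Log canonical models for the
moduli space of curves: the first divisorial contraction,
{\em Trans. Amer. Math. Soc.} {\bf 361} (2009).

\bibitem[Ke]{Ke} S. Keel, Intersection theory of moduli space of stable
$n$-pointed curves of genus zero, {\em Trans. Amer. Math. Soc.}
{\bf 330} (1992).

\bibitem[KT]{KT} G. Kuperberg and D. Thurston, Perturbative $3$-manifold
invariants by cut-and-paste topology, arXiv:math/9912167.

\bibitem[Li]{Li} L. Li, Wonderful compactification of an arrangement of
subvarieties, {\em Michigan Math. J.} {\bf 58} (2009).

\bibitem[MSAX]{MSAX} H.-B. Moon, C. Summers, J. von Albade, and R. Xie,
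Birational contractions of $\oM_{0,n}$ and combinatorics of extremal
assignments, arXiv:1508.03915.

\bibitem[Po]{Po} A. Postnikov, Permutohedra, associahedra, and beyond,
{\em Int. Math. Res. Not.} (2009), no. 6.

\bibitem[RY]{RY} Z. Reichstein and B. Youssin, Essential dimensions of
algebraic groups and a resolution theorem for $G$-varieties, with an
appendix by J. Koll\'ar and E. Szab\'o, {\em Canad. J. Math.} {\bf 52}
(2000).

\bibitem[Sm]{Sm} D. I. Smyth, Towards a classification of modular
compactifications of $\cM_{g,n}$, {\em Invent. Math.} {\bf 192} (2013).

\end{thebibliography}

\end{document}
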